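\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,times}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\red}{\cX/\!/_{\mathrm{reg}}\,G}
\newcommand{\mush}{\mu sh}
\DeclareMathOperator{\Fuk}{Fuk}
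\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\colim}{colim}

\title{Mirror symmetry for hypertoric reductions via pairs of pants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the McBreen--Shende--Zhou mirror theorem for the
reduction of a multiplicative hypertoric variety. It does not use mirror
symmetry for the hypertoric variety itself.
\end{abstract}

\maketitle

\section{Introduction}

We begin with two mirror pairs.

\begin{example}
Let $\Pi=\C^*\setminus 1$. Its mirror is the node $N=\{zw=0\}$
\cite{AAEKO,Nadler}, and accordingly the mirror of $\Pi^n$ is $N^n$.
\end{example}

\begin{example}
For $\beta\neq 1$, the curve $t_1t_2=\beta$ in $\Pi^2$ is a sphere with four
punctures. Its mirror is the chain $\A^1\cup\mathbb{P}^1\cup\A^1$
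\cite{AAEKO}, which is a GIT quotient of $N^2$ by $\C^*$.
\end{example}

In general, for a subtorus $\T\subset(\C^*)^n$, one can compare a generic
fiber of $\Pi^n\to\T^\vee$ with a generic GIT quotient of $N^n$ by $\T$. Both
spaces come from hypertoric geometry. The first is the reduction $\red$ of a
multiplicative hypertoric variety $\cX$ by its compact torus $G$, taken after
the singular points of the zero moment fiber have been discarded. The second
is the fiber over $1$ of the multiplicative moment map $\pi$ on the mirror of
$\cX$. McBreen, Shende and Zhou proved that they are mirror to each other.

\begin{theorem}[{\cite[Theorem 1.4]{MSZ}}]\label{main}
Let $\cX$ be a multiplicative hypertoric variety, with mirror $\cY$ in the
sense of \cite{GMW}. The manifold $\red$ carries a Weinstein structure for
which
\[
\Fuk(\red)\cong\Coh(\pi^{-1}(1)).
\]
\end{theorem}

Here $\Fuk$ is the split-closed derived wrapped Fukaya category, and $\Coh$ is
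the bounded derived category of coherent sheaves. The coefficient ring $k$ is
$\Z$ or any field.

The argument of \cite{MSZ} builds a skeleton from an inductively constructed
system of tubular neighborhoods. It then obtains the equivalence by a base
change of categories from the description of $\Coh(\cY)$ in \cite{GMW}, which
in turn rests on a tilting theorem for additive hypertoric varieties
\cite{MW,SVdB2}. Our purpose is to give a proof that needs none of these
steps. From outside we take only two general facts about microsheaves, stated
in Section~\ref{facts}; both are also used in \cite{MSZ}.

\vspace{2mm}
We realize $\red$ as a submanifold of $\Pi^n$ preserved by the Liouville flow,
so its Weinstein structure and skeleton are found by restriction. Its Fukaya
category is then glued from explicit categories of graded modules on $N^n$, and
restricting these modules to the semistable locus defines the mirror functor.
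Full faithfulness follows from one lemma about rays in an affine space, applied
once on each side of the mirror. Essential surjectivity follows by looking at a
nearest point where it could fail.

Section~\ref{line} introduces the modules and the lemma about rays.
Section~\ref{hypertoric} describes the two spaces in the theorem.
Section~\ref{skeleton} finds the skeleton and its microsheaves, and
Section~\ref{proof} completes the proof. We do not treat the second result of
\cite{MSZ}, on the action of $C_*\Omega G$. As in that paper, we do not compare
our Liouville structure with the Stein one.

\vspace{2mm}
{\bf Earlier work.}
Theorem~\ref{main} belongs to a circle of ideas of Teleman \cite{Teleman} and
Lekili--Segal \cite{LS}; for affine hyperplane arrangements see \cite{LLLM}.
The plan of puncturing a cotangent bundle and pushing microsheaves forward to a
toric arrangement is taken from \cite{MSZ}. The degrees that appear in our
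resolutions form one of the windows of \cite{SVdB1,HLS,MW,SVdB2}, and our
generation argument is a variant of the distance-decreasing induction of
\cite{SVdB1,HLS}. Windows were related to slices of toric skeleta in
\cite{HZ}. The manifold $M'$ below is a smooth version of the stepped surfaces
of de Bruijn \cite{dB}. Lemma~\ref{rays} is a case of noncharacteristic
propagation \cite{KS}, and its second use is modelled on Demazure's
computation of the cohomology of toric line bundles \cite{Demazure}.

\section{A sheaf of categories on the line}\label{line}

Categories are $k$-linear, stable and idempotent complete, and $\Hom$, limits
and sections are derived. Generation allows cones and summands. We write
$\Mod\cC$ for right modules over $\cC$. A constructible sheaf for a locally
finite hyperplane arrangement in a convex open set is the same as a functor on
the poset of faces, and its sections are the limit of that functor.

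Grade $\cO=k[z,w]/(zw)$ by $\deg z=1$ and $\deg w=-1$. Let $P_a$ be the free
module generated in degree $a$. For $m\in\Z$ put
\[
S_m^+=P_m/wP_m\cong k[z],\qquad S_m^-=P_{m-1}/zP_{m-1}\cong k[w].
\]
These live in degrees $\geq m$ and $<m$ respectively, and there are exact
sequences
\begin{equation}\label{ses}
0\to S_m^-\to P_m\to S_m^+\to 0,\qquad
0\to S_m^+\to P_{m-1}\to S_m^-\to 0.
\end{equation}

\begin{definition}
The \emph{basic modules} at $x\in\R$ are $S_x^+$ and $S_x^-$ if $x\in\Z$, and
$P_{\lfloor x\rfloor}$ otherwise. A basic module at $x\in\R^n$ is a product
$E=E^1\otimes_k\dots\otimes_k E^n$ with $E^i$ basic at $x_i$. Let $\cD$ be the
bounded derived category of finitely generated $\Z^n$-graded
$\cO^{\otimes n}$-modules, and let $\cD_x\subset\cD$ be generated by the basic
modules at $x$.
\end{definition}

For $a\in\Z^n$ we again write $P_a$ for the free module generated in degree
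$a$, so that $\Hom(P_a,E)$ is the graded piece $E_a$. Call $a$ \emph{adjacent}
to $x$ if $x\in a+[0,1]^n$.

\begin{lemma}\label{basic}
Let $E$ be basic at $x$.
\begin{enumerate}
\item $E$ has a left resolution by finite sums of modules $P_a$ with $a$
adjacent to $x$.
\item For $n=1$, the map $z:E_a\to E_{a+1}$ is bijective when $a+1>x$, and
$w:E_a\to E_{a-1}$ is bijective when $a<x$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), splice the sequences \eqref{ses} and take tensor products. Part (2) is
read off from the definitions of $P_{\lfloor x\rfloor}$ and $S_x^\pm$.
\end{proof}

The hyperplanes $x_i\in\Z$ cut $\R^n$ into \emph{faces}. The category $\cD_x$
depends only on the face $\sigma$ containing $x$, and we also call it
$\cD_\sigma$. By \eqref{ses}, $\cD_{x'}\subset\cD_x$ for $x'$ near $x$. So the
categories $\Mod\cD_x$, with restriction of modules, form a constructible sheaf
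on $\R^n$. Grading shifts make it $\Z^n$-equivariant, and it descends to
$(\R/\Z)^n$. Write $\cF$ for this sheaf when $n=1$. The resolutions above show
that $\Hom$ between basic modules is the tensor product of the $\Hom$'s between
their factors. Hence for general $n$ the sheaf is $\cF^{\boxtimes n}$.

\begin{lemma}\label{stalk}
Away from $0$ the stalk of $\cF$ is $\Mod k$. Its stalk at $0$ is the category
of pairs of complexes $A,B$ with maps $A\to B[1]$ and $B\to A[1]$. The
restrictions to the two sides are the fibers of these two maps.
\end{lemma}

\begin{proof}
The first claim says that $\End(P_a)=k$. The resolution of $S_0^\pm$ alternates
between $P_0$ and $P_{-1}$. Each of these has $\Hom$ equal to $k$ into its
quotient in \eqref{ses} and $0$ into its submodule. So the Ext algebra of
$S_0^+\oplus S_0^-$ is the path algebra on two arrows, the classes of the
extensions \eqref{ses}. This algebra is free, so cocycles representing the
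arrows give a quasi-isomorphism from it to the dg endomorphism algebra. This
describes $\Mod\cD_0$, and \eqref{ses} gives the restrictions.
\end{proof}

\begin{lemma}\label{rays}
Let $\cH$ be a sheaf of complexes on a real affine space $W$, constructible for
a locally finite hyperplane arrangement, and let $c\in W$. Suppose that for
every $y\neq c$ and small $\epsilon>0$, the map
$\cH_y\to\cH_{y+\epsilon(c-y)}$ is an isomorphism. Then
$\Gamma(W,\cH)\to\cH_c$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $B$ be a closed ball centered at $c$. The fiber of $\Gamma(B,\cH)\to\cH_c$
is the compactly supported cohomology of $B\setminus c$. Each radius of
$B\setminus c$ is a finite union of half-open intervals on which $\cH$ is
constant, so its compactly supported cohomology vanishes. By base change along
$B\setminus c\to\partial B$, so does that of $B\setminus c$. Now let $B$
exhaust $W$.
\end{proof}

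\section{Multiplicative hypertoric varieties}\label{hypertoric}

\subsection{Combinatorial data}
Fix a subtorus $\T\subset(\C^*)^n$, unimodular as in \cite{GMW}, with maximal
compact subgroup $T$. Let $q:(\C^*)^n\to\T^\vee$ be the dual surjection. Write
$x\mapsto\bar x$ for the corresponding linear map $\R^n\to\mathfrak t^\vee_\R$,
and $V_0$ for its kernel. The lattice $L=V_0\cap\Z^n$ consists of the
characters that are trivial on $\T$.

The parameters are a point $\beta$ of the compact torus
$T^\vee=\mathfrak t^\vee_\R/\mathfrak t^\vee_\Z$, with a lift
$b\in\mathfrak t_\R^\vee$, and a character $\theta$ of $\T$. Put
\[
V=\{x\in\R^n:\bar x=b\},\qquad V_\theta=\{x\in\R^n:\bar x=\theta\},\qquad
M=V/L\subset(\R/\Z)^n .
\]
Let $H_i=M\cap\{x_i=0\}$. The parameters are generic in the usual sense: $V$ is
transverse to every face, and $V_\theta$ is transverse to every coordinate
subspace.

\subsection{Construction}
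On $\C^{2n}$ let $t_i=1+z_iw_i$, and let $(\C^*)^n$ act with weight $e_i$ on
$z_i$ and $-e_i$ on $w_i$. Working in the locus where no $t_i$ vanishes, set
\[
\cX=\{q(t)=\beta\}/\!/\,\T,\qquad \cY=\{q(t)=1\}/\!/_\theta\,\T,\qquad
\pi=t|_{\cY}.
\]
The torus $G=U(1)^n/T$ acts on $\cX$, with moment map $\mu$ induced by
$(|z_i|^2-|w_i|^2)_i$. By definition, $\red$ is the quotient by $G$ of the
smooth part of $\mu^{-1}(0)$.

Let $N^n=\Spec\cO^{\otimes n}$. The \emph{sign vector} of a point of $N^n$ has
$i$-th entry $+$ if $z_i\neq0$, $-$ if $w_i\neq 0$, and $0$ otherwise. Let
$N^{ss}\subset N^n$ consist of the points whose sign vector is the vector of
signs of some point of $V_\theta$. The following descriptions are known; we
include their proof.

\begin{lemma}\label{spaces}
We have $\red\cong TM\setminus\bigcup_i TH_i$ and $\pi^{-1}(1)=N^{ss}/\T$.
\end{lemma}

\begin{proof}
By the Kempf--Ness theorem,
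$\mu^{-1}(0)=\{q(t)=\beta,\ |z_i|=|w_i|\text{ for all }i\}/T$. The function
$zw$ identifies $\{|z|=|w|\}/U(1)$ with $\C$, so $\mu^{-1}(0)/G=q^{-1}(\beta)$.
The coordinates $t_i=\exp 2\pi(p_i+\sqrt{-1}\,x_i)$ identify this with $TM$,
and $\{t_i=1\}$ with $TH_i$. By transversality, $\mu^{-1}(0)$ is locally the
product of a manifold with one singular cone $\{|z_i|=|w_i|\}$ for each $i$
with $t_i=1$. This gives the first claim.

The equations $t_i=1$ cut out $N^n$. A point of $N^n$ is semistable if and only
if $\theta$ is a nonnegative combination of the weights of its nonzero
coordinates. This says that $V_\theta$ meets the closed orthant of its sign
vector. By transversality, $V_\theta$ then meets the relative interior of that
orthant.
\end{proof}

Thus $\Coh(\pi^{-1}(1))$ is the bounded derived category of $\T$-equivariant
coherent sheaves on $N^{ss}$, which makes sense over $k$.

\section{Lagrangian skeleton of the reduced space}\label{skeleton}

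\subsection{Microsheaves}\label{facts}
The skeleton $\Lambda$ of a polarized Weinstein manifold $X$ carries a sheaf of
categories $\mush_\Lambda$ \cite{NS}. It depends only on the germ of the
Liouville form and polarization along $\Lambda$, and in a cotangent bundle it
is the usual sheaf of microsheaves. We allow Morse--Bott potentials. All our
skeleta are locally products of lines and copies of
$\R\cup T_0^+\R\subset T^*\R$; in particular they are Whitney stratified by
isotropic submanifolds. For such skeleta we use two facts.

\begin{itemize}
\item[(M1)] $\Fuk(X)^{op}$ is equivalent to the category of compact objects in
$\mush_\Lambda(\Lambda)$.
\item[(M2)] For product polarizations, the external product is an equivalence
of sheaves of categories
$\mush_\Lambda\boxtimes\mush_{\Lambda'}\cong\mush_{\Lambda\times\Lambda'}$.
\end{itemize}

Fact (M1) is \cite[Theorem 1.4]{GPS}. That theorem is stated for analytic
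structures, and the discussion after it explains that one can always perturb to
this case. The microsheaf category is unchanged by the perturbation, by
\cite[Theorem 1.3(2) and its footnote]{NS}. For (M2) see
\cite[Theorems 1.2 and 1.4, and Section 3]{KL}. For our skeleta it can also be
checked on stalks, where both sides are the category of cubical diagrams of
complexes. As in \cite{MSZ}, we always polarize by cotangent fibers.

\subsection{The pair of pants}
Regard $\Pi$ as $T^*(\R/\Z)$, with coordinates $(x,p)$, punctured at $(0,1)$.
We call the region $|x|<1/4$ the \emph{strip}.

\begin{lemma}\label{pants}
There is a Weinstein structure $(\lambda,\phi)$ on $\Pi$ which equals
$(p\,dx,\,p^2/2)$ outside the disk of radius $1/8$ about the puncture. Its
skeleton $\Theta$ is the union of the zero section and one arc. The arc passes
above the puncture and lands vertically at two points $(\pm x_0,0)$ of the
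strip.
\end{lemma}

\begin{proof}
Choose a smooth function $g$ that vanishes on $(-\infty,0]$, with $g''>0$ on
$(0,\infty)$ and $g''$ constant near $+\infty$. Let $r$ be the distance to the
puncture, and put
\[
\psi(r)=g(-\log 8r),\qquad \phi=p^2/2+\psi(r),\qquad
\lambda=\phi_p\,dx-\phi_x\,dp .
\]
Then $\phi$ is exhausting and $\Delta\phi=1+g''/r^2>0$. Hence
$d\lambda=\Delta\phi\,dp\wedge dx$ is symplectic, with Liouville field
$Z=\nabla\phi/\Delta\phi$. This field is complete because $Z\phi=O(1+\phi)$.

Outside the disk, the critical locus is the zero section. Inside it we have
$\psi'<0<\psi''$, so $\phi_x=\psi'x/r$ vanishes only at $x=0$. On that line
$\phi_p>0$ below the puncture. Above the puncture $\phi_p=1+r+\psi'(r)$, which
increases from $-\infty$ to a positive value. So there is exactly one more
critical point, a nondegenerate saddle. Along its two descending trajectories
$|x|$ is nondecreasing, and they are vertical outside the disk. Together they
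form the arc.
\end{proof}

Fix a smooth degree one map $h:\R/\Z\to\R/\Z$ with $h^{-1}(0)=[-1/4,1/4]$ and
$h'>0$ elsewhere.

\begin{lemma}\label{pantsheaves}
The pushforward of $\mush_\Theta$ along $(x,p)\mapsto h(x)$ is $\cF$.
\end{lemma}

\begin{proof}
Away from $0$ the stalk is $\Mod k$. Consider the part of $\Theta$ over the
strip. Near the zero section, a microsheaf is a sheaf on the interval with
microsupport in the zero section and the positive conormals at $\pm x_0$. This
is a diagram $F_l\leftarrow B\leftarrow F_r$ of its left, middle and right
stalks. To extend it over the arc is to identify the microstalks at the two
ends of the arc. Up to shifts, these are the cones of the two arrows.

To find the shifts, follow the zero section but detour along the arc. Rounding
the corners of this path gives a graph over the $x$-axis, which is transverse
to the polarization. So if $B=0$, the microstalk $A$ on the arc agrees with
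both $F_l$ and $F_r$ with no shift. In general, therefore, a microsheaf is a
pair of exact triangles
\[
B\to F_l\to A,\qquad A\to F_r\to B .
\]
Equivalently, it is a pair of maps $A\to B[1]$ and $B\to A[1]$, with fibers
$F_l$ and $F_r$. Now compare with Lemma~\ref{stalk}.
\end{proof}

\subsection{The reduced space}
Identify tangent and cotangent vectors using the flat metric on $(\R/\Z)^n$.
Define
\[
f=q\circ h^{\times n}:(\R/\Z)^n\to T^\vee,\qquad M'=f^{-1}(\beta),\qquad
X=TM'\cap\Pi^n .
\]
The point of inserting $h$ is that $f$ does not depend on $x_i$ where
$|x_i|\leq 1/4$.

\begin{proposition}\label{weinstein}
The space $X$ is a manifold diffeomorphic to $\red$. The product Weinstein
structure on $\Pi^n$ restricts to a Weinstein structure on $X$, with skeleton
$\Lambda=\Theta^n\cap\{x\in M'\}$.
\end{proposition}

\begin{proof}
Interpolate linearly from $h_0=\mathrm{id}$ to $h_1=h$ through maps $h_s$
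fixing $0$, and let $M_s=(h_s^{\times n})^{-1}(M)$. Take $x\in M_s$. By
transversality of $V$, the vectors $\bar e_j$ with $h_s(x_j)\neq 0$ span
$\mathfrak t_\R^\vee$. For these $j$ we have $x_j\neq0$ and $h_s'(x_j)>0$.
Hence $q\circ h_s^{\times n}$ is submersive along $M_s$, and the $M_s$ form a
smooth family of compact manifolds transverse to all coordinate subtori. Lift
$\partial_s$ to a vector field on this family which is tangent to the
hypersurfaces $x_i=0$. Its flow and Lemma~\ref{spaces} give
\[
\red\cong TM'\setminus\textstyle\bigcup_i\{x_i=p_i=0\}.
\]
Choose $\chi$ supported in the strip with $\chi(0)=1$, and apply
$(x,p)\mapsto(x,p+\chi(x))$ in each factor. This preserves $TM'$, because
$\partial_{x_i}$ is tangent to $M'$ over the $i$-th strip. It carries the space
above onto $X$.

Given $x\in M'$, let $I=\{i:|x_i|<1/4\}$. Near $x$, the manifold $M'$ is the
product of $(-1/4,1/4)^I$ with a submanifold $M''$ of the remaining circles.
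Over those circles $\lambda=p\,dx$ near $x$. So $X$ is covered by open sets
\[
(\text{strip in }\Pi)^I\times T^*M''
\]
on which the Liouville form and the potential are the product ones. In
particular, the Liouville field of $\Pi^n$ is tangent to $X$ and is the
Liouville field of $X$. As $X$ is closed in $\Pi^n$, this field is complete,
the potential is exhausting, and the skeleton is $X\cap\Theta^n$. This equals
$\Lambda$, since $p=0$ on $\Theta$ outside the strip.
\end{proof}

Let $\Sigma$ be the poset of faces of $\R^n$ that meet $V$. The lattice $L$
acts on the diagram $(\cD_\sigma)_{\sigma\in\Sigma}$ by grading shifts. Define
\[
\widetilde\cC=\colim_{\sigma\in\Sigma}\cD_\sigma,\qquad \cC=\widetilde\cC/L,
\]
the quotient being the homotopy quotient.

\begin{proposition}\label{aside}
$\Fuk(X)^{op}\cong\cC$.
\end{proposition}

\begin{proof}
Let $D\subset T^\vee$ be a small open ball about $\beta$. Trivialize
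$f^{-1}(D)\cong M'\times D$ by radial parallel transport, for the connection
orthogonal to the fibers of $f$. Where $|x_i|\leq1/4$, this connection is
independent of $x_i$ and has no $\partial_{x_i}$-component. So the cotangent
lift of the trivialization preserves the $i$-th strip, and the functions
$x_i,p_i$ on it. It also preserves the cotangent fibers and the canonical
one-form. The Liouville form of $\Pi^n$ differs from the canonical one by a sum
of forms in $(x_i,p_i)$ supported in the strips. Thus we have identified
$X\times T^*D$ with the part of $\Pi^n$ over $f^{-1}(D)$, respecting Liouville
forms and polarizations. This identifies $\Lambda\times D$ with the part of
$\Theta^n$ over $f^{-1}(D)$.

By (M2), used twice, and Lemma~\ref{pantsheaves},
\[
\mush_\Lambda(\Lambda)\cong\mush_{\Lambda\times D}(\Lambda\times D)
\cong\Gamma\big(q^{-1}(D),\cF^{\boxtimes n}\big).
\]
The open set $q^{-1}(D)\subset(\R/\Z)^n$ is the quotient by $L$ of a thin
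convex tube about $V$. By transversality and compactness of $M$, the faces
meeting this tube are those in $\Sigma$. So the right side is
$(\lim_{\Sigma}\Mod\cD_\sigma)^L=\Mod\cC$. Take compact objects and apply (M1).
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

A $\Z^n$-graded module is an equivariant sheaf on $N^n$. Restricting the group
to $\T$ and the sheaf to $N^{ss}$ gives a functor
$\rho:\cD\to\Coh(\pi^{-1}(1))$. It is invariant under grading shifts by $L$, so
the inclusions $\cD_\sigma\subset\cD$ induce
\[
\Phi:\cC\to\Coh(\pi^{-1}(1)).
\]
We show in three steps that $\Phi$ is an equivalence. Note that
$\widetilde\cC$ and $\cC$ are generated by the basic modules at points of $V$.

\begin{proposition}\label{step1}
The functor $\widetilde\cC\to\cD$ is fully faithful.
\end{proposition}

\begin{proof}
Let $E$ be basic at $x\in V$, and let $Y$ be the $\widetilde\cC$-module
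$\Hom_\cD(-,E)$. We must show that $E$ represents $Y$. By the Yoneda lemma, it
suffices to show that evaluation at $\mathrm{id}_E$ is an isomorphism
$\Hom(Y,F)\to F(E)$ for every module $F$.

Since $\Mod\widetilde\cC=\lim_\Sigma\Mod\cD_\sigma$, we have
$\Hom(Y,F)=\Gamma(V,\cH)$, where $\cH$ is the constructible sheaf with stalks
\[
\cH_y=\Hom(Y|_{\cD_y},F|_{\cD_y}).
\]
In particular $\cH_x=F(E)$, so it is enough to check the hypothesis of
Lemma~\ref{rays} with center $x$.

Let $y'=y+\epsilon(x-y)$. We will find $E'\in\cD_{y'}\subset\cD_y$ and a map
$E'\to E$ that is bijective in all degrees adjacent to $y$. By
Lemma~\ref{basic}(1), $E'$ then represents $Y$ on $\cD_y$, and hence on
$\cD_{y'}$. So $\cH_y=F(E')=\cH_{y'}$, as required.

We build the map one tensor factor at a time. If $y_i=x_i$, take the identity
of $E^i$. Otherwise $y_i'\notin\Z$. Put $a=\lfloor y_i'\rfloor$ and take the
multiplication map $P_a\otimes_k E^i_a\to E^i$, which is bijective in degree
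$a$. There is a second degree adjacent to $y_i$ only if $y_i\in\Z$. That degree
is $a+1$ when $x_i<y_i=a+1$, and it is $a-1$ when $x_i>y_i=a$. In both cases
the map is bijective there by Lemma~\ref{basic}(2).
\end{proof}

\begin{proposition}\label{step2}
The functor $\Phi$ is fully faithful.
\end{proposition}

\begin{proof}
Let $E$ and $E'$ be basic at points $x$ and $y$ of $V$. Morphisms in the
quotient $\cC$ are sums over $L$ of morphisms in $\widetilde\cC$. So by
Proposition~\ref{step1} we must show that
\[
\bigoplus_{\ell\in L}\Hom_\cD(E',E(\ell))\longrightarrow\Hom(\rho E',\rho E)
\]
is an isomorphism. Both sides can be computed from the resolution of $E'$ in
Lemma~\ref{basic}(1). So we may assume $E'=P_a$ with $a$ adjacent to $y$, and by
transversality we may move $y$ within $V$ into $a+(0,1)^n$. The map is now the
sum of the components of $E\to\Gamma(N^{ss},E)$ with degrees in $a+L$. Since
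$V$ is $L$-invariant, it suffices to treat the degree $a$.

For $p\in V_\theta$, let $U_p\subset N^n$ be the affine open set obtained by
inverting $z_i$ when $p_i>0$ and $w_i$ when $p_i<0$. The sign vector is a
continuous map from $N^{ss}$ to the face poset of the coordinate arrangement in
$V_\theta$. The preimage of the open star of the face of $p$ is $U_p$. Pushing
forward along this map gives
\[
\Gamma(N^{ss},E)_a=\Gamma(V_\theta,\cH),\qquad\text{where}\quad
\cH_p=E(U_p)_a .
\]
The stalk $\cH_p$ is the tensor product over $i$ of the degree $a_i$ part of
$E^i[z^{-1}]$, $E^i$ or $E^i[w^{-1}]$, according to the sign of $p_i$.

The vector $y-x$ is parallel to $V_\theta$. Choose $c\in V_\theta$ so far in
this direction that $c_i$ has the sign of $y_i-x_i$ whenever $y_i\neq x_i$. If
$c_i>0$, then $a_i+1>y_i\geq x_i$, so Lemma~\ref{basic}(2) gives
$E^i_{a_i}\cong E^i[z^{-1}]_{a_i}$. If $c_i<0$, then $a_i<y_i\leq x_i$, and
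likewise $E^i_{a_i}\cong E^i[w^{-1}]_{a_i}$. It follows that $E_a\cong\cH_c$.

Moving a point $p$ slightly toward $c$ can change the sign of $p_i$ only from
$0$ to the sign of $c_i$. The same isomorphisms therefore verify the hypothesis
of Lemma~\ref{rays}, and $\Gamma(V_\theta,\cH)\cong\cH_c\cong E_a$.
\end{proof}

\begin{proposition}\label{step3}
The image of $\Phi$ generates $\Coh(\pi^{-1}(1))$.
\end{proposition}

\begin{proof}
Let $\cG$ be the subcategory generated by the image. Call $x\in\R^n$
\emph{good} if $\rho(\cD_x)\subset\cG$. The good points form an open,
$L$-invariant union of faces containing $V$. We claim that every point is good.

If not, then since $V/L$ is compact there is a bad point $x$ at least distance
from $V$. Let $\nu\neq0$ be the vector to $x$ from its orthogonal projection on
$V$, and let $J=\{i:\nu_i\neq0\}$. For $i\in J$ and small $\epsilon>0$, the
point $x-\epsilon\nu_ie_i$ is closer to $V$, hence good. It therefore lies in a
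different face from $x$, so $x_i\in\Z$.

Suppose two basic modules at $x$ differ only by exchanging $S^+$ and $S^-$ in
one factor $i\in J$. By \eqref{ses}, some basic module at $x-\epsilon\nu_ie_i$
is an extension of one by the other. So if $\rho$ sends one of the two into
$\cG$, it sends both there. To contradict the badness of $x$, it is now enough
to find signs $(s_i)_{i\in J}$ such that $\rho E=0$ for every basic module $E$
at $x$ with these signs.

The function $p\mapsto\nu\cdot p$ is constant on $V_\theta$. Replacing $\nu$ by
$-\nu$ if necessary, assume that its value is $\leq0$, and let $s_i$ be the
sign of $\nu_i$. If the support of $E$ met $N^{ss}$, there would be
$p\in V_\theta$ with $\nu_ip_i\geq0$ for all $i$. This forces $p_i=0$ for
$i\in J$. But $\nu$ is normal both to $V_\theta$ and to the subspace
$\{p_i=0,\ i\in J\}$, so by transversality they do not meet. The claim follows.

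In particular $\cG$ contains the images of the basic modules at points of
$\Z^n$. These are the structure sheaves of the $2^n$ components
$\A^n\subset N^n$, twisted by arbitrary characters. Any $\T$-equivariant
coherent sheaf on $N^{ss}$ extends to a finitely generated equivariant module
$F$ on $N^n$. The submodule $z_iF$ is killed by $w_i$, and $F/z_iF$ is killed
by $z_i$. Applying this for each $i$ in turn filters $F$ by modules on single
components. By the syzygy theorem, each of these has a finite resolution by
summands of finite sums of twisted structure sheaves of its component. So $\cG$
is everything.
\end{proof}

By Propositions \ref{step2} and \ref{step3}, $\Phi$ is an equivalence.
Propositions \ref{weinstein} and \ref{aside} then give
\[
\Fuk(\red)^{op}\cong\Coh(\pi^{-1}(1)).
\]
Finally, $N^{ss}$ is Gorenstein, so the derived dual identifies the right side
with its opposite. Theorem~\ref{main} follows. \qed

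\begin{remark}
Unimodularity was used only in Lemma~\ref{spaces}. For an arbitrary subtorus
$\T$, the same proof identifies the Fukaya category of
$X\cong TM\setminus\bigcup_i TH_i$ with $\Coh$ of the stack $[N^{ss}/\T]$.
\end{remark}

\end{document}
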